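\documentclass[preprint,1p,times]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

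\begin{document}

\begin{frontmatter}

\title{Complete chaos and invariant sets on Banach spaces with a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite dimensional complex Banach space with a Schauder basis admits a nuclear perturbation $T$ of the identity whose non-empty closed invariant sets are exactly the members of a continuous chain of subspaces. Thus every orbit is dense in the subspace it generates, and the non-hypercyclic vectors form a Gauss null linear manifold. In addition, every non-zero vector is distributionally irregular, so the whole space is distributionally scrambled. The chain cannot be avoided in this generality, as the Argyros--Haydon space shows. The statement on invariant sets also holds on every separable real or complex space that contains uniformly complemented $\ell_p^m$'s, whether or not it has the approximation property.
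\end{abstract}

\end{frontmatter}

\section{Introduction}

Two questions run through the study of chaotic linear operators: which spaces support wild orbits, and how many orbits of one operator can be wild. The first has very general answers. By the theorem of Ansari \cite{An} and Bernal-Gonz\'alez \cite{Be}, each separable infinite dimensional Banach space carries a \emph{hypercyclic} operator, that is, an operator $T$ with a dense orbit $\orb(T,x)=\{T^nx\ ;\ n\ge0\}$. Berm\'udez, Bonilla, Mart\'{\i}nez-Gim\'enez and Peris \cite{BBMP} proved that $T$ can also be taken distributionally chaotic.

The extreme form of the second question is the invariant subset problem. Read \cite{Re} found an operator on $\ell_1$ for which all non-zero vectors are hypercyclic. After the recent counterexample to the invariant subspace problem on $\ell_2$ \cite{Cl}, such an operator was obtained on Hilbert space by Badea, Calderaro, Noor and Viana Reis \cite{BCNV}. These constructions use spaces with many operators, and they have no analogue on general spaces. Indeed, on the complexification of the Argyros--Haydon space \cite{AH}, which has a basis, each operator is a scalar plus a compact operator. It therefore leaves invariant a maximal chain of closed subspaces \cite{Ri}.

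We show that, on any infinite dimensional complex space with a basis, there is an operator that has such a chain and no other non-empty closed invariant set.

\begin{definition}
A \emph{continuous chain} in a Banach space $X$ is a strictly increasing family $(X_t)_{0\le t\le1}$ of closed subspaces with $X_0=\{0\}$, $X_1=X$, and
\[
 X_t=\overline{\bigcup_{s<t}X_s}\quad(t>0),\qquad X_t=\bigcap_{s>t}X_s\quad(t<1).
\]
\end{definition}

The connection with chaos comes from the following notions.

\begin{definition}[\cite{Bea,BBMP}]
A vector $x$ is \emph{irregular} for $T$ when $\liminf_n\norm{T^nx}=0$ and $\limsup_n\norm{T^nx}=\infty$. It is \emph{distributionally irregular} when $\norm{T^nx}$ tends to $0$ along one set of upper density $1$ and to $\infty$ along another. The operator is \emph{completely (distributionally) irregular} when all non-zero vectors are (distributionally) irregular.
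\end{definition}

Li-Yorke chaos is equivalent to the existence of an irregular vector \cite{BBMP}, and distributional chaos to the existence of a distributionally irregular vector \cite{BBMuP1}. For a completely (distributionally) irregular operator the entire space is a (distributionally) scrambled set. Having the entire space as a scrambled set is equivalent to generic Li-Yorke chaos \cite{BBMuP2}. Completely irregular and completely distributionally irregular operators have been constructed by means of weighted shifts on $\ell_p$ spaces \cite{Bea,MOP,BBP}. No such shifts are available on an arbitrary space with a basis.

\begin{definition}
A space $X$ \emph{contains uniformly complemented $\ell_p^m$'s}, where $1\le p\le\infty$, if there is $C_0$ such that for each $m$ there are operators $A:\ell_p^m\to X$ and $B:X\to\ell_p^m$ with $BA=I$, $\norm A\le1$ and $\norm B\le C_0$.
\end{definition}

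This holds, for some $p$, in all spaces with an unconditional basis \cite{Tz} and in all spaces of non-trivial type \cite{Pi1}, in particular in all superreflexive spaces.

Throughout, $X$ is a separable infinite dimensional Banach space. The main result, Theorem~\ref{main}, covers two cases:
\begin{enumerate}
\item[(I)] $X$ is complex and has a Schauder basis;
\item[(II)] $X$ is real or complex and contains uniformly complemented $\ell_p^m$'s for some $p$.
\end{enumerate}
We write $f\otimes e$ for the operator $x\mapsto f(x)e$, and $\D$ for the open unit disc.

\section{Cyclic subspaces of typical nuclear operators}\label{s:cyclic}

Our operator will be $T=e^K$, where $K$ is chosen by Baire's theorem; see \cite{GMM} for category methods in linear dynamics. Here we describe the space in which $K$ is chosen and study the cyclic subspaces of $K$. Neither (I) nor (II) is needed yet.

Fix a biorthogonal sequence $(e_i,f_i)_{i\ge1}$ in $X\times X^*$ such that $X_{00}=\spa\{e_i\}$ is dense and $\spa\{f_i\}$ is $1$-norming. For a finite set $J$ put $P_J=\sum_{j\in J}f_j\otimes e_j$ and $E_J=P_JX$. When $J=\{1,\dots,d\}$ we write $P_d$ and $E_d$. The unit sphere of $E_d$ is compact, so for each $d$ there is $n>d$ with
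\begin{equation}\label{norming}
 \norm y\le2\norm{y+z}\qquad(y\in E_d,\ z\in\ker P_n).
\end{equation}

Let $\cA$ be the Banach algebra of the operators $K=\sum_{i,j}a_{ij}f_j\otimes e_i$ with
\[
 \norm K_{\cA}=\sum_{i,j}|a_{ij}|\,\norm{e_i}\,\norm{f_j}<\infty .
\]
This norm dominates the nuclear norm. Let $\cV$ be the closure in $\cA$ of the set of nilpotent $K$ that satisfy $K=P_dKP_d$ for some $d$. A property holds for \emph{typical} $K$ if it holds on a residual subset of the complete metric space $\cV$.

We call $K$ a \emph{Jordan operator of size $d$} if $K=P_dKP_d$ and $K|_{E_d}$ is nilpotent with a single Jordan block.

\begin{lemma}\label{jordan}
Let $K=P_nKP_n$ be nilpotent and let $V\subset E_n$ be an invariant subspace. Then $K$ is a limit of Jordan operators $L$ of size $n$ with $LV\subset V$. For any such $L$ and any $y\in E_n\setminus V$ we have $V\subset\spa\{L^jy\ ;\ j\ge1\}$.
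\end{lemma}

\begin{proof}
Take a basis of $E_n$ that begins with a basis of $V$ and in which $K$ is strictly upper triangular. Perturb the entries just above the diagonal so that none of them vanishes. This gives $L$.

The invariant subspaces of $L|_{E_n}$ form a chain. The one generated by $y$ strictly contains $V$, and its immediate predecessor is $\spa\{L^jy\ ;\ j\ge1\}$.
\end{proof}

In particular, for every $k$, the Jordan operators of even size $d\ge k$ are dense in $\cV$. We set
\[
 Z_K(x)=\overline{\spa}\{K^jx\ ;\ j\ge1\}.
\]
Note that $j=0$ is excluded. The next proof uses Read's idea \cite{Re} that one non-zero coordinate in a Jordan block generates everything below it. A related device appears in Terenzi's construction of strong Markushevich bases \cite{Te}.

\begin{proposition}\label{order}
For typical $K$ the following holds: for all $x,y\in X$, either $x\in Z_K(y)$ or $y\in Z_K(x)$. In particular, $x\in Z_K(x)$ for all $x$.
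\end{proposition}

\begin{proof}
Fix $u_1,u_2\in X_{00}$ and $\eta>0$. Let $\Omega$ be the union of the closed balls of radius $\eta$ centred at $u_1$ and $u_2$. Let $\mathcal W$ be the set of $K\in\cV$ for which there is $i\in\{1,2\}$ with
\[
 \dist(u_i,Z_K(x))<10\eta\quad\text{for all }x\in\Omega .
\]
We prove that $\mathcal W$ has dense interior. For a subspace $V$ write $h(V)=\min_i\dist(u_i,V)$. If $h(\{0\})\le9\eta$ then $\mathcal W=\cV$, so we assume $h(\{0\})>9\eta$.

Let $K=P_dKP_d$ be nilpotent, with $u_1,u_2\in E_d$. We first find a finite dimensional $K$-invariant subspace $V\subset X_{00}$ such that
\begin{equation}\label{middle}
 3\eta\le h(V)\le9\eta .
\end{equation}
Take subspaces $V_0\subset\dots\subset V_d=E_d$ with $\dim V_j=j$ and $KV_j\subset V_{j-1}$. Let $j\ge1$ be the first index with $h(V_j)<3\eta$. If $h(V_{j-1})\le9\eta$, take $V=V_{j-1}$. Otherwise choose $y\in V_j\setminus V_{j-1}$ and $n$ as in \eqref{norming}, and put
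\[
 V(s)=V_{j-1}+\spa\{(1-s)y+se_{n+1}\},\qquad0\le s\le1 .
\]
These spaces are $K$-invariant and all have dimension $j$, so $h(V(s))$ is continuous in $s$. We have $h(V(0))<3\eta$, while $h(V(1))\ge h(V_{j-1})/2>3\eta$ by \eqref{norming}. Hence some $V(s)$ satisfies \eqref{middle}.

Enlarge $d$ so that $V\subset E_d$, and take a new $n$ as in \eqref{norming}. The compact set $C=\overline{P_n\Omega}$ does not meet $V$. Indeed, suppose that $P_nx_l\to v\in V$, where $\norm{x_l-u_i}\le\eta$ for a fixed $i$. Then
\[
 \norm{u_i-v}\le2\norm{u_i-v-(x_l-P_nx_l)}\le2\eta+2\norm{P_nx_l-v}\longrightarrow2\eta,
\]
contrary to \eqref{middle}.

Now fix $i$ and $v\in V$ with $\norm{u_i-v}\le9\eta$. Let $L$ be given by Lemma~\ref{jordan}, as close to $K$ as we wish. For each $y\in C$ there is a polynomial $q$ with $q(0)=0$ and $q(L)y=v$. By compactness, and since $q(L)=q(L)P_n$, there are finitely many such polynomials $q_l$ with
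\[
 \min_l\norm{q_l(L)x-v}<\eta/2\qquad(x\in\Omega).
\]
As $\Omega$ is bounded, the same inequality holds with $\eta$ in place of $\eta/2$ for all operators near $L$. Thus $L$ is an interior point of $\mathcal W$.

A typical $K$ belongs to all the sets $\mathcal W$ obtained when $\eta$ is rational and $u_1,u_2$ run through a countable dense subset of $X_{00}$. Given $x,y\in X$, choose $u_1$ within $\eta$ of $x$ and $u_2$ within $\eta$ of $y$. Then
\[
 \min\{\dist(x,Z_K(y)),\dist(y,Z_K(x))\}<11\eta,
\]
and we let $\eta\to0$.
\end{proof}

\section{Nilpotent perturbations of diagonal matrices}\label{s:model}

To pass from cyclic subspaces to orbits we need nilpotent matrices that behave, up to very small errors, as if they had a prescribed diagonal direct summand. Approximation of normal operators by nilpotent ones goes back to Herrero \cite{He}. We use an explicit rank one perturbation, in the spirit of Clark \cite{Cla}, because it can be estimated in non-Hilbertian norms.

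Fix $d$, let $n\to\infty$, and put
\[
 m=n-d,\qquad\tau=(\log n)^{-7}.
\]
A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. For example, $(1-\tau)^n$ and $(1+\tau)^{-n}$ are negligible. Suppose that for each large $n$ we are given points $w_1,\dots,w_d$, possibly depending on $n$, with
\begin{equation}\label{nodes}
 |w_k|\le1-4\tau,\qquad|w_k-w_l|\ge4\tau\quad(k\ne l).
\end{equation}
Define $Q(w)=2^{-d}\prod_{k=1}^d(w-w_k)$ and $\chi(w)=w^n-Q(w)$.

\begin{lemma}\label{roots}
For large $n$ the zeros of $\chi$ are simple and lie in $\D$. They can be labelled $z_1,\dots,z_n$ so that, with $r_j=z_j^n/\chi'(z_j)$, the following hold.
\begin{enumerate}
\item[(a)] For $k\le d$, both $z_k-w_k$ and $r_k$ are negligible.
\item[(b)] For $j>d$ we have $|r_j|\le2/n$. Moreover,
\[
 \sum_{d<j<n}|z_{j+1}-z_j|\le4\pi,\qquad n\sum_{d<j<n}|r_{j+1}-r_j|\le8\pi .
\]
\item[(c)] The measures $n^{-1}\sum_{j>d}\delta_{z_j}$ converge weak$^*$ to normalized Lebesgue measure on $\partial\D$.
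\end{enumerate}
\end{lemma}

\begin{proof}
Since $|Q|<1$ on $\overline\D$, Rouch\'e's theorem places all the zeros in $\D$. If $|w|\le1-\tau$ and $|w-w_k|\ge\tau$ for all $k$, then $|Q(w)|\ge(\tau/2)^d>|w|^n$. Hence $\chi$ has exactly one zero $z_k$ in each disc $|w-w_k|<\tau$, and no other zero with $|w|\le1-\tau$.

The equation $Q(z_k)=z_k^n$ gives $|z_k-w_k|\le2^d\tau^{1-d}|z_k|^n$, which is negligible. It follows that $\chi'(z_k)+Q'(w_k)$ is negligible. Since $|Q'(w_k)|\ge2^{-d}\tau^{d-1}$, we get (a).

The other zeros lie in the annulus $1-\tau<|w|<1$, whose points are at distance at least $\tau$ from every $w_k$. Put $h(w)=\sum_kw/(w-w_k)$. On the annulus,
\[
 |h|\le\frac d\tau,\qquad|h(w)-h(w')|\le\frac d{\tau^2}|w-w'|,\qquad
 \Bigl|\log\frac{|Q(w)|}{|Q(w')|}\Bigr|\le\frac d\tau|w-w'| .
\]
At a zero $z$ in the annulus, $z\chi'(z)=z^n(n-h(z))\ne0$. So these zeros are simple, and $nr_j$ is the value at $z_j$ of $w/(1-h(w)/n)$. For large $n$ this function is bounded by $2$ and is $2$-Lipschitz on the annulus.

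If $z,z'$ are two such zeros, then for large $n$
\[
 \bigl||z|-|z'|\bigr|\le\Bigl|\log\frac{|z|}{|z'|}\Bigr|
 =\frac1n\Bigl|\log\frac{|Q(z)|}{|Q(z')|}\Bigr|\le\frac12|z-z'| .
\]
Therefore $|z-z'|\le2|\arg z-\arg z'|$. Labelling these zeros by increasing argument in $[0,2\pi)$ gives (b).

Finally, Newton's identities give $\sum_{j=1}^nz_j^k=0$ for $1\le k<m$. Every weak$^*$ cluster point of the measures in (c) is thus a probability measure on $\partial\D$ whose moments of positive order vanish. This proves (c).
\end{proof}

Choose factorizations $r_j=u_jv_j$ such that
\begin{equation}\label{factor}
 u_k=v_k\quad(k\le d),\qquad\max_j(|u_j|+|v_j|)=O(1).
\end{equation}
Define the $n\times n$ matrix
\[
 U=\diag(z_1,\dots,z_n)-(u_iv_j)_{i,j}.
\]
For a holomorphic function $F$, let $F[z,z']=(F(z)-F(z'))/(z-z')$, with $F[z,z]=F'(z)$. Define the $m\times m$ matrix
\[
 W(F)=\diag(F(z_j))_{j>d}-\bigl(u_iv_jF[z_i,z_j]\bigr)_{i,j>d}.
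\]

\begin{lemma}\label{model}
The matrix $U$ is nilpotent. Let $F$ be holomorphic for $|w|<1+2\tau$, with $|F|\le n$ for $|w|\le1+\tau$. Then the entries of
\[
 F(U)-\bigl(\diag(F(w_1),\dots,F(w_d))\oplus W(F)\bigr)
\]
are negligible, and those of $W(F)$ are $O(n^2)$. Both estimates are uniform in $F$ and in the entry.
\end{lemma}

\begin{proof}
By partial fractions, $1+\sum_jr_j/(w-z_j)=w^n/\chi(w)$. The formulas for the determinant and the inverse of a rank one perturbation then give $\det(w-U)=w^n$ and
\[
 \bigl((w-U)^{-1}\bigr)_{ij}=\frac{\delta_{ij}}{w-z_i}
 -\frac{u_iv_j}{(w-z_i)(w-z_j)}\Bigl(1-\frac{Q(w)}{w^n}\Bigr).
\]
Multiply by $F(w)$ and integrate over $|w|=1+\tau$, where $Q(w)/w^n$ is negligible. Up to a negligible error we obtain
\[
 F(U)_{ij}=F(z_i)\delta_{ij}-u_iv_jF[z_i,z_j].
\]
Cauchy's estimate gives $|F'|\le n/\tau$ on $\D$, so the divided differences are also bounded by $n/\tau$. By Lemma~\ref{roots}(a) and \eqref{factor}, $u_iv_j$ is negligible whenever $i\le d$ or $j\le d$. Also $F(z_k)-F(w_k)$ is negligible for $k\le d$. Both assertions follow.
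\end{proof}

\section{Bounded exponentials and distributionally irregular vectors}\label{s:exp}

We now place the matrices of Section~\ref{s:model} inside $X$. The essential point is a bound for certain exponentials that does not depend on $d$.

In Case (I) we renorm $X$ so that its basis $(e_i)$ is normalized and bimonotone, and we let $(f_i)$ be the coordinate functionals. Then $\norm{P_J}=1$ for every finite non-empty interval $J$, and $\spa\{f_i\}$ is $1$-norming. The renorming does not affect our conclusions. In Case (II) we use the following system.

\begin{lemma}\label{windows}
In Case (II) the sequence $(e_i,f_i)$ of Section~\ref{s:cyclic} can be chosen so that, for all $d$ and $m$, there is an interval $J$ of $m$ integers larger than $d$ with
\begin{equation}\label{window}
 \Bigl\|\sum_{j\in J}a_je_j\Bigr\|\le\norm{(a_j)}_p,\qquad
 \norm{(f_j(x))_{j\in J}}_p\le C_0\norm x
\end{equation}
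for all scalars $a_j$ and all $x\in X$.
\end{lemma}

\begin{proof}
We describe three ways to extend a finite biorthogonal system $(e_i,f_i)_{i\le k}$.

First, given $x\notin E_k$, we may add $e_{k+1}=x-P_kx$, together with a functional that vanishes on $E_k$ and equals $1$ at $e_{k+1}$.

Second, given $g\notin\spa\{f_1,\dots,f_k\}$, we may add $f_{k+1}=g-g\circ P_k$, together with a vector of $\ker P_k$ at which it equals $1$.

Third, we may add $m$ pairs satisfying \eqref{window}. Take $A,B$ for $\ell_p^{m(2k+1)}$. Split this space into $m$ coordinate blocks $H_s$ of dimension $2k+1$, with projections $\Pi_s$. Put
\[
 H_s'=\{a\in H_s\ ;\ f_i(Aa)=0\text{ for }i\le k\},\qquad H_s''=\Pi_sBE_k .
\]
Then $\dim H_s'>k\ge\dim H_s''$. By the Krein--Krasnoselskii--Milman theorem \cite[Lemma 2.c.8]{LT}, this inequality of dimensions implies that some unit vector $a_s\in H_s'$ is at distance $1$ from $H_s''$. Choose $b_s\in H_s^*$ of norm $1$ that vanishes on $H_s''$ and satisfies $b_s(a_s)=1$. The pairs
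\[
 e_{k+s}=Aa_s,\qquad f_{k+s}=b_s\circ\Pi_sB\qquad(1\le s\le m)
\]
extend the system and satisfy \eqref{window}.

We alternate the three operations. The first runs through a dense sequence of $X$, the second through a $1$-norming sequence of $X^*$, and the third is used infinitely often for each $m$.
\end{proof}

Let $K$ be a Jordan operator of even size $d$. We construct perturbations $K_n$ of $K$, and we study them at times comparable with
\[
 c=n^5 .
\]
Let $\lambda_1,\dots,\lambda_d$ be the numbers $-R\pm2\pi\ii k$, $1\le k\le d/2$. The parameter $R\ge0$, a function $\phi$, and points $w_k$ with $\phi(w_k)=\lambda_k$ are chosen as follows.

\smallskip
\emph{Case (I).} Put $\Phi(w)=1-(1-w)^{-1/2}$ on $\D$, and $\zeta_k=1-(1-\lambda_k)^{-2}$. As $R\to\infty$,
\[
 1-|\zeta_k|\sim R^{-2},\qquad|\zeta_k-\zeta_l|\sim2|\lambda_k-\lambda_l|R^{-3}\quad(k\ne l).
\]
So there is $R_0=R_0(d)$ such that $1-|\zeta_k|$ and $|\zeta_k-\zeta_l|$ are at least $R^{-3}$ for $R\ge R_0$. Also $\Phi(\zeta_k)=\lambda_k$. We allow any $R=R(n)\in[R_0,\log^2n]$, and set
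\[
 \phi(w)=\Phi\bigl(w/(1+2\tau)\bigr),\qquad w_k=(1+2\tau)\zeta_k,\qquad J=\{d+1,\dots,n\}.
\]
For large $n$ we have $R^{-3}\ge6\tau$, so \eqref{nodes} holds.

\smallskip
\emph{Case (II).} Take $R=0$, fix $\rho$ with $\tanh(\pi d)<\rho<1$, and set
\[
 \phi(w)=\arctan(\rho w),\qquad w_k=\rho^{-1}\tan\lambda_k .
\]
The $w_k$ are distinct points of $\D$ that do not depend on $n$, so \eqref{nodes} holds for large $n$. Let $J$ be an interval of length $m$ given by Lemma~\ref{windows}. To simplify notation, we index its elements by $d+1,\dots,n$.

\smallskip
In both cases, for large $n$, the function $\phi$ is holomorphic for $|w|<1+2\tau$. It satisfies $\phi(0)=0$ and $\re\phi\le1$, and $|\phi|\le n$ for $|w|\le1+\tau$. Hence Lemma~\ref{model} applies to $\phi$ and to $e^{t\phi}$ for $1\le t\le2$.

Choose a basis $b_1,\dots,b_d$ of $E_d$ with $Kb_1=0$ and $Kb_{l+1}=b_l$. Put
\[
 g_k=\sum_{l=1}^d(\lambda_k/c)^{l-1}b_l\qquad(k\le d).
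\]
The matrix of the $g_k$ is a Vandermonde matrix with bounded nodes that are at least $2\pi/c$ apart. So this matrix and its inverse are bounded by a power of $n$.

Define $L=P_dLP_d$ by $Lg_k=(\lambda_k/c)g_k$. In the basis $(b_l)$, the operator $L$ is the companion matrix of $\prod_k(w-\lambda_k/c)$, and $K$ is that of $w^d$. Consequently
\begin{equation}\label{L}
 L\longrightarrow K,\qquad e^{cL}=e^{-R}P_d+I-P_d .
\end{equation}

Let $\Gamma:\C^n\to E_d+E_J$ send the first $d$ unit vectors to the $g_k$, and the others to the $e_j$, $j\in J$. For an $n\times n$ matrix $S$ put $\widehat S=\Gamma S\Gamma^{-1}(P_d+P_J)$. This defines an algebra homomorphism into $\cA$. It takes matrices with negligible entries to operators of negligible $\cA$-norm. We set
\[
 K_n=c^{-1}\widehat{\phi(U)},\qquad Y_n(t)=\bigl(0\oplus W(e^{t\phi})\bigr)^{\wedge}-P_J .
\]
The operator $K_n$ is nilpotent because $\phi(0)=0$. Also $Y_n(t)=P_JY_n(t)P_J$. The small change needed for real scalars is explained at the end of the next proof.

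\begin{proposition}\label{key}
There is a constant $M_0$, depending only on $X$, for which the factorizations \eqref{factor} can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] $K_n\to K$ in $\cA$.
\item[(b)] $\norm{e^{tcK_n}-e^{tcL}-Y_n(t)}\to0$, uniformly for $1\le t\le2$.
\item[(c)] For large $n$ we have $\norm{Y_n(t)}\le M_0$, for all $1\le t\le2$ in Case (I), and for $t=1$ in Case (II).
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) hold for any factorizations satisfying \eqref{factor}. Indeed, Lemma~\ref{model} shows that $K_n$ differs negligibly from $L+c^{-1}(0\oplus W(\phi))^\wedge$. The last term has $\cA$-norm $O(n^4/c)$, so (a) follows from \eqref{L}. For (b), apply Lemma~\ref{model} to the identity
\[
 e^{tcK_n}=\bigl(e^{t\phi}(U)\bigr)^\wedge+I-P_d-P_J .
\]

\smallskip
\emph{Proof of (c) in Case (I).} We identify $m\times m$ matrices with operators on $E_J$, extended by zero on $\ker P_J$. Summation by parts gives
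\begin{equation}\label{abel}
 \norm{\diag(a_j)_{j\in J}}\le|a_n|+\sum_{d<j<n}|a_{j+1}-a_j| .
\end{equation}
By Lemma~\ref{roots}(b), the operator $D=\diag(z_j)_{j\in J}$ therefore satisfies $\norm{D^s}\le1+4\pi s$ for all $s\ge0$.

To choose $u$ and $v$ we use Zenger's lemma \cite{Ze}, whose proof we recall. Let $x=\sum_{j\in J}x_je_j$ maximize $\prod_j|x_j|$ on the unit ball of $E_J$. If $x'$ is in this ball, the derivative of $\sum_j\log|x_j+s(x_j'-x_j)|$ at $s=0$ is at most $0$. That is, $\re\sum_jx_j'/x_j\le m$. Hence the functional $y=\sum_{j\in J}(mx_j)^{-1}f_j$ has norm at most $1$.

For $j\in J$ put
\[
 u_j=mr_jx_j,\qquad v_j=(mx_j)^{-1}.
\]
Then $|u_j|\le2$ and $|v_j|\le1$, as required in \eqref{factor}. The matrix $H=(u_iv_j)_{i,j\in J}$ is the operator $\diag(mr_j)\,(y\otimes x)$. By \eqref{abel} and Lemma~\ref{roots}(b), $\norm H\le2+8\pi$.

For $F(w)=\sum_ka_kw^k$ we have
\[
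 W(F)=\sum_{k\ge0}a_k\Bigl(D^k-\sum_{s=0}^{k-1}D^sHD^{k-1-s}\Bigr).
\]
Therefore $\norm{W(F)}\le C\sum_k(k+1)^3|a_k|$, with an absolute constant $C$.

Now put $\xi=(1-w)^{-1/2}$ for $w\in\D$. Then $|\xi|\le\sqrt2\re\xi$ and $\xi'=\xi^3/2$. The fifth derivative of $e^{t\Phi}$ is a fixed polynomial in $t$ and $\xi$ multiplied by $e^{t-t\xi}$. It is thus bounded on $\D$, uniformly for $1\le t\le2$. So the Taylor coefficients of $e^{t\Phi}$ are $O((k+1)^{-5})$, with an absolute constant. Those of $e^{t\phi}$ are no larger in modulus. This proves (c) in Case (I).

\smallskip
\emph{Proof of (c) in Case (II).} We use the Schur test, as in the usual proof of Hilbert's inequality. Put $\psi=e^\phi$ and $\omega(w)=|1+\rho^2w^2|$. On $\overline\D$ we have $|\psi|\le e^{\pi/4}<3$ and $|\psi'|\le3/\omega$, and $\omega$ is $2$-Lipschitz. It follows that
\begin{equation}\label{kernel}
 |\psi[z,z']|\le\frac{24}{\max\{\omega(z),\omega(z')\}}\qquad(z,z'\in\overline\D).
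\end{equation}
To see this, assume $\omega(z)\ge\omega(z')$. If $|z-z'|\le\omega(z)/4$, then $\omega\ge\omega(z)/2$ on the segment from $z$ to $z'$, and we use the bound for $\psi'$. Otherwise we use the bound for $\psi$.

For $a>0$, the function $G_a(s)=(a/s)^{1/2}/\max\{a,s\}$ is decreasing on $(0,\infty)$ and has integral $4$. The function $\omega(e^{\ii\theta})$ has the same distribution as $|1-\rho^2e^{\ii\theta}|$. The latter is at least $2\rho|\theta|/\pi\ge|\theta|/2$ on $[-\pi,\pi]$. So the mean of $G_a\circ\omega$ over $\partial\D$ is at most $8/\pi<3$.

The functions $G_a\circ\omega$, with $1-\rho^2\le a\le2$, form a compact subset of $C(\overline\D)$. Write $\omega_j=\omega(z_j)$ and $\gamma_{ij}=G_{\omega_i}(\omega_j)/n$. By Lemma~\ref{roots}(c), for large $n$,
\begin{equation}\label{schur}
 \sum_{j>d}\gamma_{ij}\le3\qquad\text{for all }i>d .
\end{equation}

Let $\beta=1/2-1/p$, and put $u_j=r_j\omega_j^\beta$ and $v_j=\omega_j^{-\beta}$ for $j>d$. Since $\rho$ is fixed, \eqref{factor} holds. By \eqref{kernel},
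\[
 |u_iv_j\psi[z_i,z_j]|\le\frac{48\,(\omega_i/\omega_j)^\beta}{n\max\{\omega_i,\omega_j\}}
 =48\,\gamma_{ij}^{1-1/p}\gamma_{ji}^{1/p}.
\]
H\"older's inequality and \eqref{schur} show that the matrix $(\gamma_{ij}^{1-1/p}\gamma_{ji}^{1/p})$ has norm at most $3$ on $\ell_p^m$. Hence $W(\psi)$ has norm at most $147$ on $\ell_p^m$. By \eqref{window}, $\norm{Y_n(1)}\le148C_0$.

\smallskip
\emph{Real scalars in Case (II).} We work in the complexification of $E_d+E_J$. The polynomial $\chi$ is real, so conjugation permutes its zeros; write $z_{j'}=\overline{z_j}$. The zeros $z_1,\dots,z_d$ are non-real, and we choose the square roots $u_k=v_k$ in conjugate pairs. Then $u_{j'}=\overline{u_j}$ and $v_{j'}=\overline{v_j}$ for all $j$, and $g_{k'}=\overline{g_k}$ for $k\le d$.

For each pair $d<j<j'$, we let $\Gamma$ send the corresponding unit vectors to $e_j+\ii e_{j'}$ and $e_j-\ii e_{j'}$. Now $L$ and $\widehat U$ commute with conjugation. Since $\phi$ has real Taylor coefficients, $K_n$ and $Y_n(t)$ are real operators. The change of coordinates multiplies the $\ell_p$ estimate by at most $2$, and the rest of the proof is unchanged.
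\end{proof}

Let $M=M_0+3$. Put $\sigma=0$ in Case (I) and $\sigma=1$ in Case (II). The strategy of making polynomials in an operator into limits of its powers comes from Read \cite{Re}; see also \cite{GR1,BCNV}. Proposition~\ref{key} allows us to carry it out with nuclear perturbations of the identity.

\begin{proposition}\label{powers}
For typical $K$ the following holds. For every polynomial $q$ with $q(0)=0$ and coefficients in $\mathbb Q$ (in $\mathbb Q+\ii\mathbb Q$ if $X$ is complex), there are integers $c_k\to\infty$ such that
\[
 e^{c_kK}x\longrightarrow\sigma x+q(K)x\qquad\text{for every }x\in X .
\]
\end{proposition}

\begin{proof}
It suffices to treat one $q$. Let $\mathcal U_k$ be the set of $K\in\cV$ for which there is an integer $c\ge k$ such that $S=e^{cK}-\sigma I-q(K)$ satisfies
\[
 \norm S<M,\qquad\norm{SP_k}<1/k .
\]
This set is open. If $K$ lies in every $\mathcal U_k$, the corresponding operators $S$ are uniformly bounded and tend to $0$ on $X_{00}$, hence on $X$. It remains to prove that $\mathcal U_k$ is dense.

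Let $K$ be a Jordan operator of even size $d\ge k$. In Case (I) fix $R\ge R_0$, independent of $n$, with $e^{-R}<1/k$. In both cases write $\alpha=e^{-R}$. Since $K$ is nilpotent, the logarithmic series gives a polynomial $g$ with $g(0)=0$ and $e^{g(K)}=I+\alpha^{-1}q(K)$.

The operators $K_n'=K_n+g(K_n)/c$ are nilpotent, belong to $\cV$, and tend to $K$. By Proposition~\ref{key}, \eqref{L} and the identity $q(K)=P_dq(K)$,
\begin{align*}
 e^{cK_n'}=e^{cK_n}e^{g(K_n)}
 &=\bigl(\alpha P_d+I-P_d+Y_n(1)\bigr)\bigl(I+\alpha^{-1}q(K)\bigr)+o(1)\\
 &=\alpha P_d+I-P_d+Y_n(1)+q(K_n')+o(1).
\end{align*}
So the operator $S$ associated with $K_n'$ equals $\alpha P_d+I-P_d+Y_n(1)+o(1)$ in Case (I), and $Y_n(1)+o(1)$ in Case (II). Since $Y_n(1)P_k=0$, we get $K_n'\in\mathcal U_k$ for large $n$.
\end{proof}

Letting $R$ grow with $n$ gives control over long intervals of time.

\begin{proposition}\label{distr}
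In Case (I), $e^K$ is completely distributionally irregular for typical $K$.
\end{proposition}

\begin{proof}
Let $\mathcal D_k$ be the open set of $K\in\cV$ for which there is an integer $c\ge k$ such that, for all integers $j\in[c,2c]$,
\[
 \norm{e^{jK}}<M,\qquad\norm{e^{jK}P_k}<1/k,\qquad\norm{P_ke^{jK}}<1/k .
\]
To see that it is dense, take a Jordan operator $K$ of even size $d\ge k$, and let $R=\log^2n$. For $1\le t\le2$, the eigenvalues of $e^{tcL}|_{E_d}$ have modulus at most $n^{-\log n}$. The Vandermonde matrix and its inverse are bounded by a power of $n$, so $e^{tcL}P_d$ is negligible. Proposition~\ref{key} now gives
\[
 e^{tcK_n}=I-P_d+Y_n(t)+o(1),
\]
uniformly for $1\le t\le2$. Hence $K_n\in\mathcal D_k$ for large $n$.

The map $K\mapsto-K$ is a homeomorphism of $\cV$. So, for typical $K$, both $K$ and $-K$ lie in every $\mathcal D_k$. Call the corresponding integers $c_k$ and $c_k'$.

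Put $T=e^K$, and fix $x\ne0$ and an integer $N\ge2$. Each integer $j\in[c_k,Nc_k]$ is a sum of at most $N$ integers from $[c_k,2c_k]$. For such $j$,
\[
 \norm{T^jx}\le M^N\bigl(\norm x/k+\norm{x-P_kx}\bigr).
\]
In the same way, for $j\in[c_k',Nc_k']$,
\[
 \norm{P_kx}\le\norm{P_kT^{-j}}\,\norm{T^jx}\le M^Nk^{-1}\norm{T^jx}.
\]
Since $P_kx\to x$, taking $k$ large gives integers $a_N,b_N\ge N$ such that $\norm{T^jx}<1/N$ on $[a_N,Na_N]$ and $\norm{T^jx}>N$ on $[b_N,Nb_N]$. The sets $\bigcup_N[a_N,Na_N]$ and $\bigcup_N[b_N,Nb_N]$ have upper density $1$. The norms $\norm{T^jx}$ tend to $0$ along the first and to $\infty$ along the second.
\end{proof}

\section{Existence of operators with a chain of closed invariant sets}

Grivaux and Roginskaya \cite{GR1} constructed a Hilbert space operator whose orbit closures are totally ordered subspaces and whose non-hypercyclic vectors form a Gauss null set. Their general approach to such constructions \cite{GR2} uses weighted shifts on a complemented copy of $\ell_p$ or $c_0$. The theorem below needs no infinite dimensional subspace of that kind. It applies, for instance, to every complex hereditarily indecomposable space with a basis.

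We use two classical facts. A compact operator on an infinite dimensional Banach space has a non-trivial closed invariant subspace (\cite{AS}; see \cite{Ho} for real scalars). No operator on a non-zero finite dimensional space is hypercyclic.

\begin{theorem}\label{main}
Let $X$ be a separable infinite dimensional Banach space satisfying (I) or (II), and let $\eps>0$. There are an invertible operator $T$ on $X$ and a continuous chain $(X_t)_{0\le t\le1}$ with the following properties.
\begin{enumerate}
\item[(a)] $T-I$ is nuclear, with nuclear norm less than $\eps$.
\item[(b)] A non-empty closed set $F\subset X$ satisfies $TF\subset F$ if and only if $F=X_t$ for some $t$. The same is true for $T^{-1}$.
\item[(c)] $T$ and $T^{-1}$ are hypercyclic and completely irregular.
\item[(d)] In Case (I), $T$ and $T^{-1}$ are completely distributionally irregular.
\end{enumerate}
In fact, $T=e^K$ satisfies (b)--(d) for typical $K\in\cV$, with a chain depending on $K$.
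\end{theorem}

\begin{proof}
For typical $K$, both $K$ and $-K$ satisfy the conclusions of Propositions~\ref{order} and~\ref{powers}, and in Case (I) that of Proposition~\ref{distr}. Fix such a $K$ and put $T=e^K$. Then (d) holds. Since $0\in\cV$, we may take $\norm K_{\cA}$ as small as we like, which gives (a).

By Proposition~\ref{order}, $Z_K(x)$ is the smallest closed $K$-invariant subspace containing $x$, and these subspaces are totally ordered by inclusion. In particular $\orb(T,x)\subset Z_K(x)$. By Proposition~\ref{powers}, the closure of the orbit contains $\sigma x+Z_K(x)=Z_K(x)$. The same applies to $-K$. Thus
\begin{equation}\label{orbit}
 \overline{\orb(T,x)}=Z_K(x)=\overline{\orb(T^{-1},x)}\qquad(x\in X).
\end{equation}
An orbit that is dense in a non-zero subspace is irregular. So $T$ and $T^{-1}$ are completely irregular.

Let $\mathcal N$ be the family of closed $K$-invariant subspaces. Its members are invariant under $T$ and $T^{-1}$. Conversely, let $F$ be a non-empty closed set that is invariant under $T$ or under $T^{-1}$. By \eqref{orbit}, $F=\bigcup_{x\in F}Z_K(x)$. This is the union of a chain of $K$-invariant subspaces, so $F\in\mathcal N$.

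In particular, the union of two members of $\mathcal N$ is a subspace. Hence $\mathcal N$ is totally ordered. It is also order complete, with infima given by intersections and suprema by closures of unions.

The chain $\mathcal N$ has no gaps. Suppose that $F\subsetneq F'$ were consecutive members. The compact operator induced by $K$ on $F'/F$ would have no non-trivial closed invariant subspace, so $F'/F$ would be finite dimensional. Any $x\in F'\setminus F$ would satisfy $Z_K(x)=F'$. By \eqref{orbit}, $T$ would then induce a hypercyclic operator on $F'/F$, which is impossible.

Let $(y_k)$ be dense in the unit ball of $X$. The map $F\mapsto\sum_k2^{-k}\dist(y_k,F)$ is strictly decreasing from $\mathcal N$ into $\R$. Since there are no gaps, the preimage of a countable dense subset of its range is order dense in $\mathcal N$. By Cantor's characterization of the real interval, $\mathcal N$ is order isomorphic to $[0,1]$. An order isomorphism preserves suprema and infima, so it presents $\mathcal N$ as a continuous chain $(X_t)$. This proves (b).

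Finally, the set of non-hypercyclic vectors, for $T$ or for $T^{-1}$, is
\begin{equation}\label{nonhc}
 \bigcup_{t<1}X_t=\bigcup_{k\ge1}X_{1-1/k}.
\end{equation}
By Baire's theorem this is a proper subset of $X$. This completes the proof of (c).
\end{proof}

A continuous chain is maximal among chains of closed subspaces. On the complex Argyros--Haydon space every operator leaves some maximal chain invariant. So, on that space, no operator has a family of closed invariant sets strictly smaller than the one in Theorem~\ref{main}.

\begin{corollary}
If $X$ satisfies (I) or (II), then $X$ admits a hypercyclic operator for which $X$ is a scrambled set and the non-hypercyclic vectors form a linear manifold that is null for every non-degenerate Gaussian measure. In Case (I), $X$ is also a distributionally scrambled set for this operator.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(c) and (d) to the difference of two distinct vectors. The set \eqref{nonhc} is an increasing countable union of proper closed subspaces. Each of them lies in a closed hyperplane, and so is null for every non-degenerate Gaussian measure.
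\end{proof}

The theorem also has a consequence for arbitrary complex spaces.

\begin{corollary}
Every infinite dimensional complex Banach space $Y$, separable or not, admits a nuclear perturbation of the identity with an infinite dimensional closed invariant subspace all of whose non-zero vectors are distributionally irregular.
\end{corollary}

\begin{proof}
By Mazur's theorem, $Y$ has an infinite dimensional closed subspace $X$ with a basis. Take $T$ on $X$ from Theorem~\ref{main}. Extend to $Y$, by the Hahn--Banach theorem, the functionals in a nuclear representation of $T-I$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not cover every separable space. Conditions (I) and (II) both provide uniformly bounded projections of arbitrarily large finite rank, and Section~\ref{s:exp} relies on them. Pisier \cite{Pi2} constructed separable spaces that have no such projections. In Case (I) we also used complex scalars, in order to form the diagonal operator $D$. We leave the following questions open.
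\end{remark}

\begin{problem}
Is there a completely irregular operator on Pisier's spaces?
\end{problem}

\begin{problem}
Does Theorem~\ref{main} hold for every real Banach space with a Schauder basis?
\end{problem}

\end{document}
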